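\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\ep{{\epsilon}}
\newcommand\wti[1]{{\widetilde{#1}}}
\newcommand\Ima{\operatorname{Im}}
\newcommand\hook{\operatorname{hook}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title[Dirac cohomology by contracting homotopies]{Dirac cohomology of unitary Hecke algebra modules by contracting homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Barbasch--Ciubotaru classification of the irreducible unitary modules with nonzero Dirac cohomology for the graded Hecke algebra of $gl(n)$. Each direction rests on an explicit contracting homotopy. Neither Vogan's conjecture nor the spin representation theory of the symmetric group is used.
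\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Dirac operators entered the representation theory of real reductive groups through the constructions of discrete series in \cite{P} and \cite{AS}. Vogan later attached a cohomology to them and conjectured that, when nonzero, it determines the infinitesimal character; this was proved in \cite{HP}. Barbasch, Ciubotaru and Trapa \cite{BCT} carried the theory, including Vogan's conjecture, over to graded affine Hecke algebras.

For the Hecke algebra of $gl(n)$, Barbasch and Ciubotaru \cite{BC} determined which members of Tadi\'c's unitary dual have nonzero Dirac cohomology. They are the products of Speh modules in which no diagonal hook length is repeated. In \cite{BC}, necessity comes from Vogan's conjecture and the correspondence of \cite{C} between spin representations of the Weyl group and nilpotent orbits. Sufficiency requires, in addition, Schur's classification of the spin representations of $S_n$, Stembridge's tensor product rule \cite{St}, and a branching statement for spin representations.

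The closest later work is that of Chan \cite{Ch2}. He proved, for Hecke algebras with geometric parameters, that nontempered standard modules have zero Dirac cohomology, and deduced the Dirac cohomology of ladder representations. His proof relies on \cite{BCT}, \cite{C}, and results of Kato and Lusztig on the generalized Springer correspondence. The classification of \cite{BC} is compared with that for $GL(n,\bC)$ in \cite{CW}, where it is taken as an input. We know of no second proof of it.

\bigskip
In this paper, we derive the classification from the fact that the Dirac operator $D$ anticommutes with the lifts of the transpositions. We use this fact in two ways. If a module is induced with a nonzero twist, we write down an operator $E$ for which $DE+ED$ is a nonzero scalar, so the Dirac cohomology vanishes. In type $A$, this reproves Chan's vanishing result in a few lines. In the other direction, if $D$ is invertible, then $D^{-1}$ gives a contracting homotopy for the Dirac operator of every parabolic subalgebra. This is impossible when the restriction to that subalgebra has an outer product of Speh modules as a direct summand.

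We quote three results, none of which concerns the Dirac operator: the spectrum of the Jucys--Murphy elements, the Langlands classification with its usual triangularity, and Tadi\'c's description of the unitary dual. The argument in \cite{BC} starts from the same background. Everything needed about $D$ is proved below.

Several ideas are borrowed. Passing from standard to irreducible modules by exact sequences is the strategy of \cite{Ch2}. The vanishing of $D$ on Speh modules is known from \cite{BM3} and \cite{CM}. Our nonvanishing lemma was suggested by the extended Dirac index of \cite{CH}, and a similar splitting, for modules induced from discrete series, is used in the Ext computations of \cite{Ch1}.

\section{The Dirac operator and induced modules}\label{sec:2}

In this section we recall the definitions of \cite{BCT} for $gl(n)$ and construct the two homotopies. All modules are complex and finite dimensional.

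\subsection{The graded Hecke algebra}\label{s:hecke}
Write $s_{ij}\in S_n$ for the transposition of $i$ and $j$, and $s_i=s_{i,i+1}$.

\begin{definition}[\cite{L}]
The algebra $\bH_n$ is the vector space $\bC[S_n]\otimes\bC[\ep_1,\dots,\ep_n]$, with the two factors as subalgebras and with the relations
\[
s_i\ep_i-\ep_{i+1}s_i=1,\qquad s_i\ep_k=\ep_ks_i\quad(k\ne i,i+1).
\]
\end{definition}

The center of $\bH_n$ consists of the symmetric polynomials, so a central character is a multiset of $n$ complex numbers. Set
\[
\Omega=\sum_i\ep_i^2,\qquad
\wti\ep_i=\ep_i-\frac12\sum_{j>i}s_{ij}+\frac12\sum_{j<i}s_{ij}.
\]
One checks on the generators $s_k$ that
\begin{equation}\label{e:equiv}
w\,\wti\ep_i\,w^{-1}=\wti\ep_{w(i)},\qquad w\in S_n.
\end{equation}
A module is \emph{unitary} if it has an $S_n$-invariant inner product for which every $\wti\ep_i$ is skew-adjoint.

A composition $M=(n_1,\dots,n_r)$ of $n$ cuts $\{1,\dots,n\}$ into consecutive blocks $B_1,\dots,B_r$, and defines a subalgebra $\bH_M=\bH_{n_1}\otimes\dots\otimes\bH_{n_r}$ of $\bH_n$. Given $\bH_{n_j}$-modules $X_j$, put $U=X_1\boxtimes\dots\boxtimes X_r$ and
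\begin{equation}\label{e:ind}
X=X_1\times\dots\times X_r:=\bH_n\otimes_{\bH_M}U=\bigoplus_w wU,
\end{equation}
where $w$ runs over the permutations that are increasing on each block.

A \emph{weight} of a module is a joint generalized eigenvalue of $(\ep_1,\dots,\ep_n)$. By the relations, $\ep_iw-w\ep_{w^{-1}(i)}$ is a linear combination of permutations shorter than $w$. So the $\ep_i$ act triangularly on (\ref{e:ind}), and the weights of $X$, counted with multiplicity, are the shuffles of weights of $X_1,\dots,X_r$. The trivial shuffle $w=1$ accounts for $U$.

\subsection{The Dirac operator}
Fix a spin module $S$, that is, a simple module for the Clifford algebra with generators $c_1,\dots,c_n$ and relations $c_ic_j+c_jc_i=-2\delta_{ij}$. It has an inner product for which the $c_i$ are skew-adjoint. When $n$ is odd there are two choices of $S$, and everything below holds for either one.

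For an $\bH_n$-module $X$, define operators on $X\otimes S$ by
\[
D=\sum_i\wti\ep_i\otimes c_i,\qquad
t_{ij}=\tfrac12\,s_{ij}\otimes(c_i-c_j),\qquad
T=\sum_{i<j}t_{ij}.
\]
The first is the \emph{Dirac operator}. The $t_{ij}$ are invertible, and they depend only on the action of $S_n$ on $X$. By the definition of $\wti\ep_i$,
\begin{equation}\label{e:DT}
D+T=\sum_i\ep_i\otimes c_i.
\end{equation}

\begin{lemma}[\cite{BCT}]\label{l:square}
The operator $D$ anticommutes with every $t_{ij}$, and $D^2=-\Omega-T^2$.
\end{lemma}

\begin{proof}
The Clifford relations give
\begin{equation}\label{e:cliff}
(c_i-c_j)\,c_k=-c_{s_{ij}(k)}\,(c_i-c_j).
\end{equation}
Together with (\ref{e:equiv}), this proves the first claim. Squaring (\ref{e:DT}) now gives $D^2+T^2=-\Omega$, because the $\ep_i$ commute.
\end{proof}

\subsection{Dirac cohomology}

\begin{definition}[\cite{BCT}]
The Dirac cohomology of $X$ is
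\[
H^D(X)=\ker D/(\ker D\cap\Ima D).
\]
\end{definition}

If $X$ is unitary, then $D$ is self-adjoint, so $D^2\ge0$ and $H^D(X)=\ker D$. The next lemma is a weak form of the six-term exact sequence of \cite{HPR} and \cite{Ch2}.

\begin{lemma}\label{l:exact}
Let $0\to X'\to X\to X''\to0$ be an exact sequence of $\bH_n$-modules, with $\Omega$ acting on $X$ by a scalar. If two of the three modules have zero Dirac cohomology, so does the third.
\end{lemma}

\begin{proof}
For any $S_n$-invariant inner product on $X$, the operator $T$ is skew-adjoint. Hence $D^2=-\Omega-T^2$ is diagonalizable, and the three spaces $\ker D^2$ form a short exact sequence. The operator $D$ is a differential on $\ker D^2$ and is invertible on the other eigenspaces of $D^2$. Thus $H^D$ is the homology of $(\ker D^2,D)$, and the claim follows from the exact sequence in homology.
\end{proof}

\subsection{Two induction lemmas}
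In this subsection, $U$ and $X=X_1\times\dots\times X_r$ are as in (\ref{e:ind}).

\begin{lemma}\label{l:vanish}
Suppose that for some block $B$, the element $\sum_{i\in B}\ep_i$ acts on $U$ by a scalar $b\ne0$. Then $H^D(X)=0$.
\end{lemma}

\begin{proof}
For $w\in S_n$, both $wU$ and $w(B)$ depend only on the coset of $w$ modulo $S_{n_1}\times\dots\times S_{n_r}$. Define $E$ on $X\otimes S$ by
\[
E=1\otimes\sum_{k\in w(B)}c_k\qquad\text{on }wU\otimes S.
\]
Each $t_{ij}$ maps $wU\otimes S$ onto $s_{ij}wU\otimes S$, so it anticommutes with $E$ by (\ref{e:cliff}). It also anticommutes with $D$. Therefore $F=DE+ED$ commutes with every $t_{ij}$, and
\[
F=(D+T)E+E(D+T).
\]
By (\ref{e:DT}), the operator $D+T$ preserves $U\otimes S$, and on this subspace
\[
F=\sum_i\sum_{k\in B}\ep_i\otimes(c_ic_k+c_kc_i)=-2b.
\]
Products of the $t_{ij}$ carry $U\otimes S$ onto every $wU\otimes S$, so $F=-2b$ on all of $X\otimes S$. If $Dv=0$, then $v=-\frac1{2b}DEv$ lies in $\Ima D$.
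\end{proof}

\begin{lemma}\label{l:nonvanish}
Suppose that each $X_j$ is nonzero and is annihilated by the elements $\wti\ep_i$ of $\bH_{n_j}$. If $X=U\oplus U'$ for some $\bH_M$-submodule $U'$, then $\ker D\ne0$.
\end{lemma}

\begin{proof}
Let $N$ be the sum of those $t_{ij}$, $i<j$, for which $i$ and $j$ lie in different blocks, and put $D_M=D+N$. Then $D_M=\sum_i\wti\ep_i^{\,M}\otimes c_i$, where $\wti\ep_i^{\,M}\in\bH_M$ is defined like $\wti\ep_i$, but with $j$ confined to the block of $i$. By hypothesis, $D_M$ annihilates $U\otimes S$ and preserves $U'\otimes S$. In particular, $\Ima D_M\subset U'\otimes S$.

Suppose that $D$ is invertible. Then $D^{-1}$ anticommutes with $N$, so
\[
D_MD^{-1}+D^{-1}D_M=2.
\]
Applying this identity to $U\otimes S$ gives $U\otimes S\subset\Ima D_M\subset U'\otimes S$, a contradiction.
\end{proof}

\section{Unitary modules in type $A$}\label{sec:3}

In this section we state the classification results that we need, and then apply the two induction lemmas to products of Speh modules.

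\subsection{Speh modules}
The Jucys--Murphy elements $J_k=\sum_{j>k}s_{kj}$ commute, and satisfy the same relations with the $s_i$ as the $\ep_k$ do. Consider the irreducible $S_n$-module attached to a Young diagram. The joint eigenvalues of $(J_n,\dots,J_1)$ on it are indexed by the standard tableaux of that shape; they list the contents (column minus row) of the boxes numbered $1,\dots,n$. See \cite{OV}.

\begin{definition}
Let $n=md$. The Speh module $a(m,d)$ is the irreducible $S_n$-module attached to the rectangle with $d$ rows of length $m$, on which $\ep_k$ acts as $J_k+\frac{d-m}2$. For $\nu\in\bC$, the twist $a(m,d)_\nu$ is obtained by adding $\nu$ to the action of every $\ep_k$.
\end{definition}

The constant $\frac{d-m}2$ is the one that gives the central character assigned to $a(m,d)$ in \cite{BC}. The diagonal hooks of the rectangle have lengths
\[
\hook(m,d)=(m+d-1,\ m+d-3,\ \dots,\ |m-d|+1).
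\]
For a list $\lambda$ of positive integers, let $\chi_\lambda$ be the multiset union of the strings
\[
\left\{-\tfrac{k-1}2,\,-\tfrac{k-3}2,\,\dots,\,\tfrac{k-1}2\right\},\qquad k\text{ an entry of }\lambda.
\]
One recovers $\lambda$, up to order, from $\chi_\lambda$ by repeatedly removing the longest string.

\begin{lemma}\label{l:speh}
\begin{enumerate}
\item[(a)] Every $\wti\ep_i$ acts on $a(m,d)$ by zero.
\item[(b)] Every weight of $a(m,d)$ has last entry $\frac{d-m}2$.
\item[(c)] The central character of $a(m,d)$ is $\chi_{\hook(m,d)}$. In particular, $\sum_i\ep_i$ acts on $a(m,d)_\nu$ by $md\,\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a rectangular standard tableau, $n$ occupies the corner box, so $J_1$ acts by $m-d$. Hence $\wti\ep_1=\frac12J_1+\frac{d-m}2$ acts by zero, and (a) follows from (\ref{e:equiv}). Part (b) holds because $J_n=0$. The contents along the $i$-th diagonal hook run from $i-d$ to $m-i$. Adding $\frac{d-m}2$ gives the string of length $m+d+1-2i$ centered at $0$, which proves (c).
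\end{proof}

\subsection{Langlands classification and the unitary dual}
The module $a(1,k)$ is the Steinberg module of $\bH_k$. We use the Langlands classification in the following form; see \cite{Z} and \cite{Ro}, and for graded Hecke algebras \cite{Ev} and \cite{KR}.

\begin{theorem}\label{t:langlands}
The irreducible $\bH_n$-modules with a given central character $\chi$ can be numbered $L_1,\dots,L_p$ so that there are exact sequences
\[
0\longrightarrow R_j\longrightarrow I_j\longrightarrow L_j\longrightarrow0.
\]
Here all composition factors of $R_j$ are among $L_1,\dots,L_{j-1}$, and $I_j$ has central character $\chi$ and is of the form
\begin{equation}\label{e:standard}
a(1,k_1)_{\nu_1}\times\dots\times a(1,k_r)_{\nu_r}.
\end{equation}
\end{theorem}

The unitary dual of $p$-adic $GL(n)$ is due to Tadi\'c. It is transferred to $\bH_n$ by \cite{BM1} and \cite{BM2}.

\begin{theorem}[\cite{T}]\label{t:tadic}
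The irreducible unitary $\bH_n$-modules are exactly the products, of total size $n$, of modules of the forms
\[
a(m,d)_y\quad\text{and}\quad a(m,d)_{y+\nu}\times a(m,d)_{y-\nu},\qquad y\in\sqrt{-1}\,\bR,\quad 0<\nu<\tfrac12.
\]
Reordering these factors does not change the isomorphism class of the product.
\end{theorem}

\subsection{Central characters}
In \cite{BC}, the next statement is read off from Vogan's conjecture and \cite{C}. We obtain it from Lemma \ref{l:vanish}.

\begin{proposition}\label{p:cc}
If $X$ is irreducible and $H^D(X)\ne0$, then the central character of $X$ is $\chi_\lambda$ for a partition $\lambda$ with distinct parts.
\end{proposition}

\begin{proof}
Let $\chi$ be a central character not of this form, and let $I$ be a module (\ref{e:standard}) with central character $\chi$. We claim that $H^D(I)=0$. If some $\nu_i$ is nonzero, this follows from Lemmas \ref{l:vanish} and \ref{l:speh}(c). Otherwise $\chi=\chi_{(k_1,\dots,k_r)}$, so two of the $k_i$ are equal. By Theorem \ref{t:tadic}, we may assume that $k_1=k_2=k$, and the module
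\[
I'=a(1,k)_{1/4}\times a(1,k)_{-1/4}\times a(1,k_3)\times\dots\times a(1,k_r)
\]
is unitary. It coincides with $I$ as an $S_n$-module, while the scalar $\Omega$ is larger on $I'$ by $2k/16$. Lemma \ref{l:square} gives $D_I^2=D_{I'}^2+k/8>0$, so $D_I$ is invertible. This proves the claim.

Now apply Theorem \ref{t:langlands} to $\chi$. If $L_1,\dots,L_{j-1}$ have zero Dirac cohomology, so does $R_j$, by Lemma \ref{l:exact}. Since $H^D(I_j)=0$, the same lemma gives $H^D(L_j)=0$. By induction, this holds for every $j$.
\end{proof}

\subsection{The classification}
We can now prove the main theorem of \cite{BC}.

\begin{theorem}\label{t:main}
Let $X$ be an irreducible unitary $\bH_n$-module. Then $H^D(X)\ne0$ if and only if
\begin{equation}\label{e:product}
X\cong a(m_1,d_1)\times\dots\times a(m_r,d_r),
\end{equation}
where, for some $0\le\ell\le r$, the sum $m_i+d_i$ is even for $i\le\ell$ and odd for $i>\ell$, and
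\begin{equation}\label{e:gaps}
|m_i-d_i|+1>m_j+d_j-1\qquad\text{whenever }i<j\le\ell\text{ or }\ell<i<j.
\end{equation}
\end{theorem}

Since $m+d-1\ge|m-d|+1$ always holds, (\ref{e:gaps}) is equivalent to the two chains of inequalities in \cite{BC}.

\begin{proof}
Suppose that $H^D(X)\ne0$. By Theorem \ref{t:tadic}, $X$ is a product of twisted Speh modules. By Lemmas \ref{l:vanish} and \ref{l:speh}(c), every twist is zero. So $X$ has the form (\ref{e:product}), and its central character is $\chi_\lambda$, where $\lambda$ is the concatenation of the lists $\hook(m_i,d_i)$. By Proposition \ref{p:cc}, these lists are pairwise disjoint. Each is a progression with step $2$, so of any two with the same parity, one lies entirely above the other. Put the factors with $m_i+d_i$ even first, and order each parity class by decreasing $m_i+d_i$. Then (\ref{e:gaps}) holds.

Conversely, let $X$ be as in (\ref{e:product}) and (\ref{e:gaps}), and use the notation of Section \ref{s:hecke}. Let $\chi_j$ be the central character of $a(m_j,d_j)$. Its entries are congruent to $\frac{m_j+d_j}2$ modulo $\bZ$, and have absolute value at most $\frac{m_j+d_j-2}2$. Hence
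\begin{equation}\label{e:absent}
\tfrac{d_i-m_i}2\notin\chi_j\qquad\text{for all }i<j.
\end{equation}
Indeed, this follows from the congruence if $i\le\ell<j$, and from (\ref{e:gaps}) otherwise.

Decompose $X$ into generalized eigenspaces for the center of $\bH_M$. They are $\bH_M$-submodules; let $V$ be the one containing $U$. Its weights are those weights of $X$ whose entries in the positions $B_j$ form the multiset $\chi_j$, for every $j$. Consider a shuffle, with this property, of weights $\mu_1,\dots,\mu_r$ of the factors. By Lemma \ref{l:speh}(b) and (\ref{e:absent}), the last entry of $\mu_1$ is placed in $B_1$. Then all of $\mu_1$ is placed in $B_1$, and fills it. The same reasoning shows in turn that $\mu_2$ fills $B_2$, and so on. Thus only the trivial shuffle contributes to $V$, and $V=U$.

It follows that $U$ is a direct summand of $X$ as an $\bH_M$-module. Lemmas \ref{l:speh}(a) and \ref{l:nonvanish} give $\ker D\ne0$. Since $X$ is unitary, $H^D(X)=\ker D\ne0$.
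\end{proof}

\begin{thebibliography}{BCT}

\bibitem[AS]{AS} M.~Atiyah, W.~Schmid, \emph{A geometric construction of the discrete series for semisimple Lie groups}, Invent. Math. \textbf{42} (1977), 1--62.

\bibitem[BC]{BC} D.~Barbasch, D.~Ciubotaru, \emph{Unitary Hecke algebra modules with nonzero Dirac cohomology}, in: Symmetry: Representation Theory and Its Applications, Progr. Math. \textbf{257}, Birkh\"auser, 2014; arXiv:1109.5064.

\bibitem[BCT]{BCT} D.~Barbasch, D.~Ciubotaru, P.~Trapa, \emph{Dirac cohomology for graded affine Hecke algebras}, Acta Math. \textbf{209} (2012), 197--227.

\bibitem[BM1]{BM1} D.~Barbasch, A.~Moy, \emph{A unitarity criterion for $p$-adic groups}, Invent. Math. \textbf{98} (1989), 19--37.

\bibitem[BM2]{BM2} D.~Barbasch, A.~Moy, \emph{Reduction to real infinitesimal character in affine Hecke algebras}, J. Amer. Math. Soc. \textbf{6} (1993), 611--635.

\bibitem[BM3]{BM3} D.~Barbasch, A.~Moy, \emph{Classification of one $K$-type representations}, Trans. Amer. Math. Soc. \textbf{351} (1999), 4245--4261.

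\bibitem[Ch1]{Ch1} K.~Y.~Chan, \emph{On a twisted Euler--Poincar\'e pairing for graded affine Hecke algebras}, arXiv:1407.0956.

\bibitem[Ch2]{Ch2} K.~Y.~Chan, \emph{A vanishing theorem for Dirac cohomology of standard modules}, Adv. Math. \textbf{325} (2018); arXiv:1610.00137.

\bibitem[CW]{CW} K.~Y.~Chan, K.~D.~Wong, \emph{On the Lefschetz principle for $\mathrm{GL}(n,\mathbb C)$ and $\mathrm{GL}(m,\mathbb Q_p)$}, arXiv:2305.15766.

\bibitem[C]{C} D.~Ciubotaru, \emph{Spin representations of Weyl groups and the Springer correspondence}, J. Reine Angew. Math. \textbf{671} (2012), 199--222.

\bibitem[CH]{CH} D.~Ciubotaru, X.~He, \emph{Green polynomials of Weyl groups, elliptic pairings, and the extended Dirac index}, Adv. Math. \textbf{283} (2015); arXiv:1303.6806.

\bibitem[CM]{CM} D.~Ciubotaru, A.~Moy, \emph{Dirac cohomology of one-$W$-type representations}, Proc. Amer. Math. Soc. \textbf{143} (2015); arXiv:1208.4664.

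\bibitem[Ev]{Ev} S.~Evens, \emph{The Langlands classification for graded Hecke algebras}, Proc. Amer. Math. Soc. \textbf{124} (1996), 1285--1290.

\bibitem[HP]{HP} J.-S.~Huang, P.~Pand\v zi\'c, \emph{Dirac cohomology, unitary representations and a proof of a conjecture of Vogan}, J. Amer. Math. Soc. \textbf{15} (2002), 185--202.

\bibitem[HPR]{HPR} J.-S.~Huang, P.~Pand\v zi\'c, D.~Renard, \emph{Dirac operators and Lie algebra cohomology}, arXiv:math/0503582.

\bibitem[KR]{KR} C.~Kriloff, A.~Ram, \emph{Representations of graded Hecke algebras}, Represent. Theory \textbf{6} (2002), 31--69.

\bibitem[L]{L} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem[OV]{OV} A.~Okounkov, A.~Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. (N.S.) \textbf{2} (1996), 581--605.

\bibitem[P]{P} R.~Parthasarathy, \emph{Dirac operator and the discrete series}, Ann. of Math. \textbf{96} (1972), 1--30.

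\bibitem[Ro]{Ro} J.~Rogawski, \emph{On modules over the Hecke algebra of a $p$-adic group}, Invent. Math. \textbf{79} (1985), 443--465.

\bibitem[St]{St} J.~Stembridge, \emph{Shifted tableaux and the projective representations of symmetric groups}, Adv. Math. \textbf{74} (1989), 87--134.

\bibitem[T]{T} M.~Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 335--382.

\bibitem[Z]{Z} A.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II. On irreducible representations of $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
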